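\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PRA}{\mathbf{PRA}}
\newcommand{\PA}{\mathbf{PA}}
\newcommand{\ATR}{\mathbf{ATR}_0}
\newcommand{\IS}{\mathbf{I\Sigma}_2}
\newcommand{\LPO}{\mathbf{LPO}}
\newcommand{\KB}{\mathcal{KB}}
\newcommand{\OKB}{\mathcal{OKB}}
\newcommand{\WO}{\mathcal{WO}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\rw}{\rightsquigarrow}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\ca}{\mathsf a}
\newcommand{\cb}{\mathsf b}
\newcommand{\tok}{\mathrm{tok}}
\newcommand{\wait}{\mathrm{wait}}
\newcommand{\All}{\mathrm{All}}
\newcommand{\App}{\mathrm{App}}
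\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Neq}{\mathrm{Neq}}

\title[A finitistically meaningful theorem]{A finitistically meaningful theorem\\ without predicative proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The critical pair criterion of Knuth and Bendix is a standard tool for word problems. It says that a finite system of rewrite rules on finite trees has unique normal forms if it passes a finite test. For the lexicographic path order, this consequence of Kruskal's theorem is a single $\Pi^0_1$-sentence. We show that it is equivalent, over primitive recursive arithmetic, to the consistency of $\Sigma^0_2$-induction. The corresponding criterion for ordered rewriting is also a $\Pi^0_1$-sentence. We determine its exact strength and conclude that it is independent of Peano arithmetic and of $\mathbf{ATR}_0$. Hence $\Pi^0_1$-independence occurs among theorems that were developed for unrelated purposes. We also show that every $\Pi^0_1$-theorem of these theories is equivalent to an instance of the criterion's conclusion, and that $\mathbf{ATR}_0$ cannot verify any decision procedure for the confluence of ordered rewriting.
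\end{abstract}

\maketitle

\section{Summary of mathematical results}\label{sect:summary}

A.~Freund~\cite{freund} has used Kruskal's theorem to obtain a scheme of $\Sigma^0_2$-sentences that is unprovable in Peano arithmetic~($\PA$). He measures this scheme against a challenge that he leaves open: to find a $\Pi^0_1$-sentence that comes from mathematical practice, does not speak about proofs or models, and is unprovable in primitive recursive arithmetic~($\PRA$) or a stronger theory. We show that two other consequences of Kruskal's theorem have these properties. This section states the results, Section~\ref{sect:foundational} assesses them, and the remaining sections contain the proofs.

A \emph{signature} is a finite, linearly ordered set of function symbols that includes a constant. Its ground (i.\,e.~closed) terms are finite labelled trees. The \emph{lexicographic path order}~\cite{kamin-levy} on terms is defined recursively. We have $s=f(s_1,\dots,s_m)>t$ if one of the following holds:
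\begin{enumerate}[label=(L\arabic*)]
\item $s_i\geq t$ for some $i$;
\item $t=g(t_1,\dots,t_n)$ with $f>g$, and $s>t_j$ for all $j$;
\item $t=f(t_1,\dots,t_m)$ with $(s_1,\dots,s_m)>_{\mathrm{lex}}(t_1,\dots,t_m)$, and $s>t_j$ for all $j$.
\end{enumerate}
In $\PRA$ one can show that this is a strict partial order, that it is preserved by substitutions and contexts, and that it is linear on ground terms. It is well-founded by Kruskal's theorem (see~\cite[Section~5.4]{baader-nipkow}).

A \emph{system} $E$ is a finite set of pairs $(l,r)$ of terms over some signature. We write $s\to_E t$ if $t$ arises from $s$ by replacing an instance of some $l$ with the corresponding instance of~$r$. Let $\sim_E$ be the generated equivalence relation. A ground term $s$ is \emph{irreducible} if there is no ground $t<s$ with $s\to_Et$. This is decidable, as variables that occur only in $r$ can be given the least constant as value. We say that $E$ has \emph{unique normal forms} if distinct irreducible terms are never equivalent.

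Consider pairs $(l_1,r_1)$ and $(l_2,r_2)$ from $E$, renamed to have disjoint variables. Assume that $l_2$ and an occurrence of a non-variable subterm in $l_1$ have a most general unifier~$\theta$. Then $u=l_1\theta$ rewrites to $v=r_1\theta$, and also to the term $v'$ in which the given occurrence is replaced by $r_2\theta$. The triple $(v,u,v')$ is a \emph{critical peak}. Up to renaming there are finitely many of these. We say that $E$ passes the \emph{Knuth-Bendix test} if $l>r$ holds for all $(l,r)\in E$ and if, for each critical peak, $v$ and $v'$ can be rewritten to a common term. The following is a textbook theorem (see~\cite{knuth-bendix} and~\cite[Section~6.2]{baader-nipkow}):
\begin{equation}\tag{$\KB$}
\text{Every system that passes the Knuth-Bendix test has unique normal forms.}
\end{equation}

An equation such as $x+y=y+x$ cannot be oriented. In \emph{ordered rewriting}~\cite{bdp} one takes $E$ to be symmetric, so that each ground instance is used in whichever direction descends. Critical peaks are then examined by a case distinction over the possible order relations between variables~\cite{martin-nipkow} or between arbitrary terms~\cite{nieuwenhuis,cnnr}. We use a simple test of the second kind.

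Let $X$ be a finite set of terms that is closed under subterms. An \emph{arrangement} of $X$ is a total preorder $\succeq$ on $X$, with strict part $\succ$ and equivalence $\approx$, that has two properties. First, each of (L1)--(L3), read for $\succeq$, implies $s\succ t$. Secondly, $\vec s\approx\vec t$ implies $f(\vec s\,)\approx f(\vec t\,)$. A symmetric system $E$ passes the \emph{ordered test} if there is a set~$X$, containing the terms of all critical peaks, such that the following holds: for each critical peak and each arrangement with $u\succ v$ and $u\succ v'$, the terms $v$ and $v'$ can be rewritten to a common term by steps $s\to_Et$ within $X$ that satisfy $s\succeq t$. Our second sentence is:
\begin{equation}\tag{$\OKB$}
\text{Every system that passes the ordered test has unique normal forms.}
\end{equation}
Passing either test is a $\Sigma^0_1$-condition, and uniqueness of normal forms is a $\Pi^0_1$-condition. So $\KB$ and $\OKB$ are $\Pi^0_1$-sentences.

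We view $\PRA$ as a first order theory with quantifier-free induction. Its extension by $\Sigma^0_2$-induction is denoted by $\IS$. For a primitive recursive order $<$, let $\WO(<)$ be the scheme
\begin{equation*}
\forall_z\exists_i\,\neg\, g(z,i+1)<g(z,i)\qquad\text{($g$ a primitive recursive function symbol)}.
\end{equation*}
The theory $\LPO$ extends $\PRA$ by $\WO(<)$ for the path order on the ground terms of each signature. The types of these orders are cofinal in the small Veblen ordinal (see~\cite{dershowitz-okada,lepper}), which is the proof theoretic ordinal of $\Pi^1_2$-bar induction over $\mathbf{ACA}_0$~\cite{rathjen-weiermann}. Our main result is Theorem~\ref{thm:main}, which asserts
\begin{equation*}
\PRA\vdash\KB\leftrightarrow\Con(\IS)\qquad\text{and}\qquad\PRA\vdash\OKB\leftrightarrow\Con(\LPO).
\end{equation*}
It follows that $\KB$ is independent of $\PRA$ and $\IS$, and that $\OKB$ is independent of $\PA$ and of the theory $\ATR$, which is associated with predicative mathematics (Corollary~\ref{cor:independent}).

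The proof also characterizes the $\Pi^0_1$-theorems of $\IS$ and $\LPO$. Up to equivalence in $\PRA$, they are precisely the statements $\ca\not\sim_E\cb$, where $E$ passes the respective test and $\ca,\cb$ are distinct irreducible constants (Theorem~\ref{thm:normal-form}). As a consequence, the details of our ordered test are not responsible for the independence. Confluence of ordered rewriting is decidable for the lexicographic path order~\cite{cnnr}, but $\ATR$ cannot prove the soundness of any procedure that decides it (Corollary~\ref{cor:any-test}).

\section{Foundational considerations}\label{sect:foundational}

In discussions of Hilbert's program, the finitistically meaningful statements are usually identified with the $\Pi^0_1$-sentences, and finitist reasoning with $\PRA$ (see~\cite{tait} and~\cite[Section~2]{freund}). By G\"odel's theorem, abstract methods prove new statements of this form. The question is whether this affects statements that mathematicians have other reasons to care about.

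The classical examples of mathematical independence, such as the Paris-Harrington principle~\cite{paris-harrington} and Friedman's finite form of Kruskal's theorem~\cite{simpson}, have complexity $\Pi^0_2$. They assert that a fast-growing function is total. The same holds for unprovability results about the termination of rewriting (cf.~\cite{dershowitz-okada,lepper}). On the level of $\Pi^0_1$-sentences, one can encode a G\"odel sentence as an instance of an undecidable problem; see~\cite{golshani} for a recent example with tilings. The resulting instance has no motivation of its own. The sentence proposed by S.~Shelah~\cite{shelah} involves notions from model theory. A.~Beckmann~\cite{beckmann} has described the bounded search problems of $\PA$ by local search along ordinal notations. H.~Friedman has announced combinatorial $\Pi^0_1$-sentences of far greater strength than ours (see the references in~\cite{freund,golshani}), which were designed with independence in mind.

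In contrast, critical pair criteria were developed to solve word problems, and they are implemented in software for this purpose. Their $\Pi^0_1$-form is not the result of a miniaturization. To show that two terms are inequivalent, one reduces both to irreducible terms and observes that these differ. Once the reductions have been carried out, the only general fact that one needs is the uniqueness of normal forms. The usual proof of uniqueness relies on well-foundedness. Our results show that no finitist argument can replace it, and that no argument in $\ATR$ can do so in the ordered case. We also note that $\ATR$ proves arithmetical induction up to~$\varepsilon_0$ and hence contains the theory $\PA+\mathcal K\Sigma^-_1$ from~\cite{freund}. So the single sentence $\OKB$ implies the consistency of that theory.

Some qualifications are in order. The relation $\sim_E$ can be read as equational derivability, although it is just connectedness in a graph of finite trees. The sentence $\KB$ is found in textbooks, whereas the exact wording of the ordered test is ours; this is why Corollary~\ref{cor:any-test} matters. The systems that witness the strength of both sentences are constructed from formal proofs, much like the colourings in the proof of the Paris-Harrington theorem. Finally, as in~\cite{freund}, independence is derived from G\"odel's second theorem. We do not know the strength of $\KB$ for monoid presentations, i.\,e.~for unary function symbols.

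The idea that critical pairs can do the work of induction goes back to the method of ``proof by consistency''~\cite{musser,huet-hullot}. That method need not succeed on a given theorem, because resolving one peak may create new ones indefinitely. Our task is to turn every inductive proof into a finite system in which all peaks are resolved. We first translate the proof into a typed program, in the spirit of the Curry-Howard correspondence. We then add markers that check types and leave no trace. The critical peaks between markers and program express that computation preserves types, and they can all be resolved in the same way.

\section{From consistency to unique normal forms}\label{sect:upper}

This section formalizes the known proofs of our two sentences. For ground terms we write $s\searrow t$ if we have $s\to_Et$ and $s>t$. The following is the critical pair lemma.

\begin{lemma}[$\PRA$]\label{lem:local}
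Assume that $E$ passes one of the two tests. From $u\searrow v$ and $u\searrow v'$ one can compute $\searrow$-paths from $v$ and $v'$ to a common term.
\end{lemma}
\begin{proof}
Steps at disjoint positions commute. Otherwise we may omit a common context and assume $u=l\gamma$ and $v=r\gamma$ with $(l,r)\in E$. If the second step takes place within the value $x\gamma$ of a variable of~$l$, let $\gamma'$ be the substitution with the reduced value. Then we have $v\searrow^*r\gamma'$ and $v'\searrow^*l\gamma'$. These two terms are equal or linked by a $\searrow$-step. In the remaining case, $(v,u,v')$ is an instance of a critical peak under some ground substitution~$\delta$. For the Knuth-Bendix test we instantiate the given paths. For the ordered test we extend $\delta$ to $X$ and instantiate the paths for the arrangement $s\succeq t:\Leftrightarrow s\delta\geq t\delta$, omitting repeated terms.
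\end{proof}

\begin{proposition}[$\PRA$]\label{prop:upper}
If $E$ passes the Knuth-Bendix test, then $\IS$ proves that $E$ has unique normal forms. If $E$ passes the ordered test, then $\LPO$ proves this.
\end{proposition}
\begin{proof}
By $\Sigma^0_1$-completeness, both theories prove that $E$ passes the test. W.~Buchholz~\cite{buchholz} has given a primitive recursive construction with the following property: if $l>r$ holds for all $(l,r)\in E$, it yields an $\IS$-proof that the rewrite sequences from each term have bounded length. By induction on the bound and Lemma~\ref{lem:local}, each ground term reduces to exactly one irreducible term. This term is invariant under $\to_E$, which yields the first claim.

For the second claim we argue in $\LPO$. Suppose that two distinct irreducible terms are connected by a path of ground terms, with distinct neighbours. A greatest term $u$ on the path is not an endpoint. Lemma~\ref{lem:local} allows us to bypass this occurrence of $u$ through smaller terms. If we list the terms of a path as $t_1\geq\dots\geq t_n$, then this operation makes the list lexicographically smaller. Add a greatest binary symbol~$p$ to the signature and fix a constant~$c$. By (L1)--(L3), the map
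\begin{equation*}
(t_1,\dots,t_n)\mapsto p(t_1,p(t_2,\dots p(t_n,c)\dots))
\end{equation*}
is strictly increasing on such lists. So iterating the operation yields an infinite descending sequence, which is primitive recursive in the initial path. This contradicts an axiom of $\LPO$.
\end{proof}

\section{From programs to rewrite systems}\label{sect:programs}

In the rest of this paper we establish the converse. All constructions are primitive recursive. They are verified by inductions over syntax, which are available in $\PRA$.

We work with a finite ordered set of \emph{data symbols}, to be enlarged as needed. It contains constants $0,\nil,\top,\bot$ and $\mathsf d<\mathsf t<\ca<\cb$, a unary symbol $S$ and a binary symbol~``$:$''. We write $\overline n$ for $S^n0$ and $\langle t_1,\dots,t_n\rangle$ for $t_1:\dots:t_n:\nil$, bracketed to the right. \emph{Data terms} are built from data symbols and variables. A \emph{type} is a data term that is not a variable.

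A \emph{letter} $g:\sigma\to\tau$ has a list of variables as parameters, and two types in these parameters as source $\sigma$ and target $\tau$. An instance of $g$ arises by substituting data terms for the parameters. A \emph{word} $g_1\cdots g_n$ is a sequence of instances in which the source of $g_i$ is the target of $g_{i+1}$. Its source is that of $g_n$ and its target is that of~$g_1$. There is an empty word $\epsilon:\sigma\to\sigma$ for each type. We suppress substitutions when they can be inferred.

\begin{definition}\label{def:program}
A \emph{program} consists of finitely many letters, divided into \emph{constructors} and \emph{operations}, and of rules, subject to the following conditions.
\begin{enumerate}[label=(\roman*)]
\item Neither $\top$ nor $\bot$ is the source of an operation or the target of a constructor.
\item Let $f$ be an operation and $c$ a constructor, with parameters renamed apart. If the source of $f$ and the target of $c$ have a most general unifier $\theta$, there is exactly one rule $(f\theta)(c\theta)\rw w_1w_2$. Here $w_1$ consists of constructors and $w_2$ of operations. Both sides are words with the same source and target, and all variables on the right occur on the left. There are no other rules.
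\item Each operation has a \emph{level} in $\mathbb N$ and a \emph{rank}, which is a tuple of data terms in its parameters. The length of the rank depends only on the level. In a rule as above, each letter of $w_2$ has smaller level than $f$; or it has the same level and lexicographically smaller rank than $f\theta$; or it is the last letter and an instance of $f$, and the rank of $f$ is empty.
\end{enumerate}
\end{definition}

Add function symbols $C<L<K_0<K_1<\cdots$ above the data symbols, with one $K_n$ for each level in use. Give each letter $g$ its own numeral $\ulcorner g\urcorner$. For a constructor~$c$ and an operation $f$ of level $n$ and rank $\vec r$, each with parameters $\vec x$, we put
\begin{equation*}
c(y)=C(y,\langle\ulcorner c\urcorner,\vec x\rangle),\qquad f(y)=K_n(\vec r,y,\langle\ulcorner f\urcorner,\vec x\rangle),\qquad \#^i_\tau(y)=L(y,\tau,i).
\end{equation*}
The expression $\#^i_\tau$ is the \emph{marker} of type $\tau$ and colour $i\in\{\ca,\cb\}$. Any sequence $w$ of letters and markers now denotes a term $w(y)$, by composition. We identify $w\rw w'$ with the pair $(w(y),w'(y))$, where $y$ is a new variable.

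\begin{definition}\label{def:system}
For a program $P$, the system $E(P)$ consists of the rules of $P$ and the following rules, for both colours $i$:
\begin{align}
\#^i_\tau\,c&\rw c\,\#^i_\sigma&&\text{for each constructor $c:\sigma\to\tau$},\tag{M1}\\
f\,\#^i_\sigma&\rw\#^i_\tau\,f&&\text{for each operation $f:\sigma\to\tau$},\tag{M2}\\
\#^i_\top&\rw\epsilon.\tag{M3}
\end{align}
\end{definition}

Up to equivalence, a marker can be moved through any word. In particular we have
\begin{equation}\label{eq:colours}
\#^{\ca}_\bot w(0)\sim_{E(P)}w(0)\sim_{E(P)}\#^{\cb}_\bot w(0)\qquad\text{for each word }w:\top\to\bot.
\end{equation}

\begin{proposition}[$\PRA$]\label{prop:passes}
The system $E(P)$ passes the Knuth-Bendix test.
\end{proposition}
\begin{proof}
We will often use the following consequence of (L1) and (L2): a term whose head is not a data symbol exceeds every data term in its variables. Hence (M1) and (M2) descend by (L2), and (M3) descends by (L1). For a rule $fc\rw w$ of $P$ we show $fc(y)>w'(y)$ by induction over the final segments $w'$ of~$w$. For a constructor or an operation of smaller level, the step holds by (L2). In the other two cases from Definition~\ref{def:program}(iii) it holds by (L3), because the rank decreases or because of $c(y)>y$.

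No left side has a data symbol as head, so overlaps must align letters and markers. Distinct left sides do not unify, and the overlap of a rule with itself at the root is trivial. No left side begins with a constructor. By condition~(i), rule (M3) does not overlap with (M2). So the only other peaks arise from (M2) and (M1) on a sequence $f\,\#\,c$, where the source of $f$ is unified with the target of $c$. By condition~(ii) there is a rule $fc\rw w_1w_2$ for just this instance. Since $w_1w_2$ is a word with the right source and target, the two reducts are joined by
\begin{equation}\label{eq:join}
\begin{aligned}
\#\,f\,c&\ \to\ \#\,w_1w_2\ \to^*\ w_1\,\#\,w_2,\\
f\,c\,\#&\ \to\ w_1w_2\,\#\ \to^*\ w_1\,\#\,w_2,
\end{aligned}
\end{equation}
using (M1) in the first line and (M2) in the second.
\end{proof}

\section{From proofs to programs}\label{sect:realize}

Consider a finite first order language that contains $0,S,\nil$, ``$:$'' and equality. We count all its symbols as data symbols, so that atomic formulas are data terms. A \emph{specification} $\Lambda$ is a finite set of clauses $A\Leftarrow B$ and $A\Leftarrow{}$, with an atom as conclusion and at most one atom as premise. We require that $x=x\Leftarrow{}$ is present and is the only clause whose conclusion is an equation. The \emph{completion}~\cite{clark} of a finite set of Horn clauses says that an atom holds if, and only if, it is the conclusion of an instance of a clause with true premises.

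A \emph{coherent formula} has the form $\bigvee_l\exists_{\vec y_l}\Delta_l$, where each $\Delta_l$ is a list of atoms, read as a conjunction. Positive existential formulas will be identified with their coherent normal forms. A \emph{sequent} $\varphi\Rightarrow\psi$ is the universal closure of an implication between coherent formulas. For tuples of equal length, let $\vec x\,'\sqsubset\vec x$ express that, for some~$i$, we have $x'_j=x_j$ for all $j<i$ and $x_i=f(\dots,x_i',\dots)$ for a function symbol $f$ of the language.

\begin{definition}
The classical first order theory $\mathbf C(\Lambda)$ has the completion of $\Lambda$ as axioms, as well as the statements that the function symbols are injective and have disjoint ranges. It is closed under the rule
\begin{equation}\tag{Ind}
\frac{\forall_{\vec x}\,(\forall_{\vec x\,'\sqsubset\vec x}\,\chi(\vec x\,')\to\chi(\vec x))}{\forall_{\vec x}\,\chi(\vec x)}\qquad\text{for $\chi\equiv\forall_{\vec z}(\varphi\to\psi)$ with coherent $\varphi,\psi$}.
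\end{equation}
\end{definition}

Our programs have only one argument. We therefore represent several hypotheses by the concatenation of their derivations. With a new data symbol $\mathrm{st}$, define the types
\begin{equation*}
[A_1,\dots,A_n\,|\,k]=\mathrm{st}(A_1:\dots:A_n:k).
\end{equation*}
We start with the constructors
\begin{equation*}
c:[B\,|\,k]\to[A\,|\,k],\qquad e:[\ |\,k]\to[A\,|\,k],\qquad \mathrm{start}:\top\to[\ |\,\nil],
\end{equation*}
where $c$ ranges over the clauses $A\Leftarrow B$ and $e$ over the clauses $A\Leftarrow{}$ of $\Lambda$. For each coherent formula $\varphi(\vec x)\equiv\bigvee_l\exists_{\vec y_l}\Delta_l$ that we encounter, we add a data symbol $R_\varphi$ and constructors
\begin{equation*}
\iota_l:[\Delta_l\,|\,k]\to R_\varphi(\vec x,k).
\end{equation*}

The program will be extended in stages. New constructors always come with a new head symbol for their target, so that existing operations need no new rules. Unless stated otherwise, a new operation has empty rank and a new highest level. We write $\sigma\vdash\tau$ if we have constructed a word $\sigma\to\tau$ that consists of operations. This relation is transitive and preserved by substitutions.

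For each clause constructor or $\iota_l$, say $g$, we add an operation $\hat g$ with the same source and target. Its rules are $\hat g\,g'\rw g\,g'$ for all constructors $g'$ that fit. We can also make \emph{definitions by cases}. Let $\sigma$ have head $\mathrm{st}$ or $R_\varphi$. Assume that $\sigma'\theta\vdash\tau\theta$ holds for each constructor $\sigma'\to\tau'$ such that $\sigma$ and $\tau'$ have a most general unifier~$\theta$. Then we get $\sigma\vdash\tau$, by adding an operation that has the given words as right sides. Variables that do not occur on the left are replaced by~$0$.

\begin{lemma}[$\PRA$]\label{lem:structural}
We can achieve $[\Gamma\,|\,k]\vdash[\Delta\,|\,k]$ whenever each atom of $\Delta$ occurs in $\Gamma$ or has the form $t=t$.
\end{lemma}
\begin{proof}
For a word $w:[\ |\,s]\to[\ |\,s']$ of operations we can add the operation $w^\uparrow$ below, which acts beneath the first atom. We then add the other three. Here $z,z'$ are variables, and $c,e$ range over the clause constructors as above.
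\begin{alignat*}{3}
w^\uparrow&:[z\,|\,s]\to[z\,|\,s'],\qquad& w^\uparrow c&\rw c\,w^\uparrow,& w^\uparrow e&\rw e\,w,\\
\mathrm{drop}&:[z\,|\,k]\to[\ |\,k],& \mathrm{drop}\,c&\rw\mathrm{drop},& \mathrm{drop}\,e&\rw\epsilon,\\
\mathrm{copy}&:[z\,|\,k]\to[z,z\,|\,k],& \mathrm{copy}\,c&\rw c\,\hat c^\uparrow\mathrm{copy},\qquad& \mathrm{copy}\,e&\rw e\,e,\\
\mathrm{swap}&:[z,z'\,|\,k]\to[z',z\,|\,k],\qquad& \mathrm{swap}\,c&\rw\hat c^\uparrow\mathrm{swap},& \mathrm{swap}\,e&\rw\hat e^\uparrow.
\end{alignat*}
The right sides have the required types. For example, $c\,\hat c^\uparrow\mathrm{copy}$ leads from $[B\,|\,k]$ via $[B,B\,|\,k]$ and $[B,A\,|\,k]$ to $[A,A\,|\,k]$. Each recursive call is the last letter, so that Definition~\ref{def:program} is satisfied. By iterating $\uparrow$, we can drop, copy and swap atoms at any position. Equations $t=t$ are introduced by $\hat e$ for the clause $x=x\Leftarrow{}$.
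\end{proof}

We say that $\varphi\Rightarrow\psi$ is \emph{realized} if we have $R_\varphi(\vec x,k)\vdash R_\psi(\vec x\,',k)$, where $\vec x$ and $\vec x\,'$ are the variables of the two formulas and $k$ is a new variable. Using $\hat\iota_l$ and definition by cases, this amounts to $[\Delta_l\,|\,k]\vdash R_\psi(\vec x\,',k)$ for each disjunct of $\varphi$.

We need a known consequence of cut elimination, the completeness of dynamical proofs (see~\cite[Section~1]{clr} and~\cite{negri}). Assume that $\Gamma\Rightarrow\psi$ follows in classical logic from sequents $\Gamma_0\Rightarrow\psi_0$, where all antecedents are lists of atoms and equality is treated as an ordinary predicate. Then one can primitive recursively construct a finite tree of lists, with root~$\Gamma$, in which each node $\Gamma'$ is of one of two kinds:
\begin{enumerate}[label=(\alph*)]
\item It is a leaf and contains $\Delta(\vec t\,)$ for a disjunct $\exists_{\vec y}\Delta(\vec y)$ of $\psi$ and some terms $\vec t$.
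\item It contains an instance $\Gamma_0\theta$ of one of the given antecedents. Its children are the lists $\Delta_l\theta,\Gamma'$ for the disjuncts $\exists_{\vec y_l}\Delta_l$ of $\psi_0$, with new variables $\vec y_l$.
\end{enumerate}

\begin{proposition}[$\PRA$]\label{prop:realize}
Each sequent that is provable in $\mathbf C(\Lambda)$ is realized in some program.
\end{proposition}
\begin{proof}
The axioms and the conclusions of (Ind) are conjunctions of sequents. We treat the applications of (Ind) one after another. Hence it suffices to consider axioms, logical consequence, and a single application of the rule.

\emph{Axioms.} The clauses are realized by $\hat c$ and $\hat e$. The converse direction of the completion is realized by cases on $[A\,|\,k]$, where $A$ is a predicate applied to distinct variables; each case is closed by Lemma~\ref{lem:structural} and some $\hat\iota_l$. Injectivity, disjointness and the equality axioms $x=y,A(x)\Rightarrow A(y)$ have an equation as their first hypothesis. We argue by cases on this equation. If its two sides do not unify, there is no case to consider. Otherwise the conclusion becomes trivial under the unifier, and Lemma~\ref{lem:structural} applies.

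\emph{Logical consequence.} Consider a dynamical proof from realized sequents. Write $\tau$ for the type $R_\psi(\vec x\,',k)$ of its conclusion. We get $[\Gamma'\,|\,k]\vdash\tau$ for each node $\Gamma'$, starting from the leaves. In case~(a) we use Lemma~\ref{lem:structural} and some $\hat\iota_l$. In case~(b), the lemma and an instance of the given realizer yield
\begin{equation*}
[\Gamma'\,|\,k]\vdash[\Gamma_0\theta,\Gamma'\,|\,k]\vdash R_{\psi_0}(\vec x_0\theta,\Gamma':k).
\end{equation*}
The constructors into the last type have sources $[\Delta_l\theta,\Gamma'\,|\,k]$, which belong to the children. So we can conclude with one definition by cases. We call the operation that it introduces the \emph{case operation} of the node.

\emph{Induction.} Assume that the premise of (Ind) is a logical consequence of realized sequents. Treat $\vec x$ as constants. The induction hypothesis is equivalent to finitely many sequents
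\begin{equation}\label{eq:ih}
x_i=f(\vec u),\,\Delta_l(\vec x\,',\vec z\,')\Rightarrow\psi(\vec x\,',\vec z\,')\qquad\text{with }\vec x\,'=(x_1,\dots,x_{i-1},u_j,\vec v),
\end{equation}
where $\Delta_l$ comes from a disjunct of $\varphi$ and $\vec u,\vec v,\vec z\,'$ are new variables. For each $l$, take a dynamical proof of $\Delta_l(\vec x,\vec z)\Rightarrow\psi(\vec x,\vec z)$ from these and the realized sequents. First add all instances of Lemma~\ref{lem:structural} and all $\hat\iota$ that these proofs require. Then add the following operations on one new highest level, all with $\vec x$ among their parameters:
\begin{itemize}
\item For each sequent~\eqref{eq:ih}, an operation $h$ of rank $(\vec x,0)$ that realizes it. The only constructor that fits is the one for $x=x\Leftarrow{}$, say $e$. The rule is $h\,e\rw g\,\hat\iota_l$, with $g$ as below.
\item The case operations for the dynamical proofs, defined as before. At a node of height $n$ we use the rank $(\vec x,\overline{n+1})$. The roots yield words $w_l$.
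\item An operation $g:R_\varphi(\vec x,\vec z,k)\to R_\psi(\vec x,\vec z,k)$ with rules $g\,\iota_l\rw w_l$. Its rank is $(\vec x,\overline N)$, where $N$ exceeds the numbers used for the nodes.
\end{itemize}
It remains to check the ranks. The dynamical proofs do not substitute for $\vec x$. So in the rules for $g$ and for the case operations, the part $\vec x$ is unchanged and the last entry decreases. In the rule for $h$, the unifier replaces $x_i$ by $f(\vec u)$. Hence the rank of $h$ begins with $x_1,\dots,x_{i-1},f(\vec u)$, while that of $g$ begins with $x_1,\dots,x_{i-1},u_j$. So we have a program, and $g$ realizes the conclusion of (Ind).
\end{proof}

\section{Interpreting arithmetic}\label{sect:arithmetic}

We first remove the restriction to clauses with a single premise.

\begin{lemma}[$\PRA$]\label{lem:horn}
Let $\mathcal H$ be a finite set of Horn clauses for new predicates. If $\Lambda$ contains suitable clauses, then these predicates have coherent definitions for which $\mathbf C(\Lambda)$ proves the completion of $\mathcal H$.
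\end{lemma}
\begin{proof}
Add the predicates of $\mathcal H$ to the language as function symbols. Let the clauses for two further predicates be
\begin{alignat*}{2}
\App(\nil,v,v)&\Leftarrow{},\qquad&\App(z:u,v,z:w)&\Leftarrow\App(u,v,w),\\
\All(n,\nil)&\Leftarrow{},&\All(Sn,A:v)&\Leftarrow\All(n,B_1:\dots:B_r:v),
\end{alignat*}
with one clause of the last form for each clause $A\Leftarrow B_1,\dots,B_r$ of $\mathcal H$. Abbreviate $\exists_n\All(n,v)$ by $v^*$. Using (Ind) on $n$ we prove
\begin{equation*}
\All(n,w)\land\App(u,v,w)\Rightarrow u^*\land v^*,\qquad \All(n,u)\land v^*\land\App(u,v,w)\Rightarrow w^*.
\end{equation*}
Both claims are trivial for $u=\nil$. Otherwise we have $u=A:u'$ and $w=A:w'$ with $\App(u',v,w')$. The completion yields $n=Sn'$ and an instance $A\Leftarrow\vec B$ of a clause with $\All(n',\vec B:w')$ or $\All(n',\vec B:u')$, respectively. We apply the induction hypothesis to $\App(\vec B:u',v,\vec B:w')$ and then use the same clause.

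Now define an atom $A$ of $\mathcal H$ as $(A:\nil)^*$. The two claims show that $\langle B_1,\dots,B_r\rangle^*$ is equivalent to the conjunction of the $B_j$. So the completion of $\mathcal H$ follows from that of the clauses for $\All$.
\end{proof}

Let $\WO(\alpha)$ refer to the usual notations for the ordinals below $\alpha<\varepsilon_0$.

\begin{proposition}[$\PRA$]\label{prop:interpret}
Any finite part of $\PRA+\{\WO(\omega^{\omega^m})\,|\,m\in\mathbb N\}$ is interpreted in $\mathbf C(\Lambda)$, if $\Lambda$ contains suitable clauses. The interpretation turns $\Sigma^0_1$-formulas into coherent ones.
\end{proposition}
\begin{proof}
We apply the previous lemma. The domain of the interpretation is given by the clauses $N(0)\Leftarrow{}$ and $N(Sx)\Leftarrow N(x)$. For each of the finitely many primitive recursive symbols $h$ that are needed, we take a predicate $\Gr_h$ whose clauses transcribe the definition of~$h$. For example, a recursion from $h_0$ and $h_1$ gives
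\begin{equation*}
\Gr_h(0,\vec z,y)\Leftarrow\Gr_{h_0}(\vec z,y),\qquad\Gr_h(Sx,\vec z,y')\Leftarrow\Gr_h(x,\vec z,y),\Gr_{h_1}(x,y,\vec z,y').
\end{equation*}
Totality on $N$ and uniqueness of values are sequents. They are proved for one symbol after another, with (Ind) on $x$ in the case of a recursion. The defining equations follow. Next, take the clauses $\Neq(0,Sy)\Leftarrow{}$, $\Neq(Sx,0)\Leftarrow{}$ and $\Neq(Sx,Sy)\Leftarrow\Neq(x,y)$. By (Ind), the predicate $\Neq$ is the complement of equality on~$N$. Hence all quantifier-free formulas, and then all $\Sigma^0_1$-formulas, have coherent translations. Induction for a quantifier-free formula $\vartheta$ follows from the sequent
\begin{equation*}
\vartheta(0)\Rightarrow\vartheta(x)\lor\exists_{x'}(\vartheta(x')\land\neg\vartheta(Sx')),
\end{equation*}
which is proved by (Ind) on $x$. Here and below, number variables are relativized to~$N$.

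Now consider an instance $\forall_zQ(z)$ of $\WO(\omega^{\omega^m})$ with function symbol $g$. We may use any finite number of theorems of $\PRA$. Let $B(\alpha)$ be the $\Sigma^0_1$-formula $Q(z)\lor\exists_i\,g(z,i)\leq\alpha$. It is upward closed in $\alpha$, and it implies $Q(z)\lor\exists_{\beta<\alpha}B(\beta)$. For $\vec n=(n_1,\dots,n_m)$ put $\gamma(\vec n)=\omega^{m-1}\cdot n_1+\dots+n_m$. We prove
\begin{equation*}
\forall_{\alpha,z}\,(B(\alpha+\omega^{\gamma(\vec n)}\cdot j)\to B(\alpha))
\end{equation*}
by (Ind) on $(\vec n,j)$. In the step we may assume $\neg Q(z)$ and $j>0$. Let us abbreviate $\alpha'=\alpha+\omega^{\gamma(\vec n)}\cdot(j-1)$. We get $B(\beta)$ for some $\beta<\alpha'+\omega^{\gamma(\vec n)}$. For $\gamma(\vec n)=0$ this yields $B(\alpha')$. Otherwise we have $\beta\leq\alpha'+\omega^{\gamma(\vec n')}\cdot j'$ for some $j'$ and some $\vec n'\sqsubset\vec n$, so that the induction hypothesis yields $B(\alpha')$. The induction hypothesis for $(\vec n,j-1)$ now gives $B(\alpha)$. Finally, $B(\omega^{\gamma(\vec n)}\cdot j)$ holds for suitable $\vec n$ and $j$. We infer $B(0)$ and hence $Q(z)$.
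\end{proof}

\section{Descent by ordered rewriting}\label{sect:descent}

This section extends the previous three to $\LPO$. There is an obstacle: the relation $\sim_E$ does not depend on the order, so that we cannot make an equation conditional on $s>t$. Instead we will describe descent by clauses, and let the order decide in which direction a derivation from these clauses is traversed.

Fix a signature $\Sigma$. For each $f\in\Sigma$ take a data symbol $f^+$ with one additional argument. Order these symbols as in $\Sigma$, and place them above $0<S<\infty$, where $\infty$ is a new constant. Write $t^\infty$ for the result of replacing each $f(\dots)$ in $t$ by $f^+(\dots,\infty)$. The following clauses are a variant of the iterative path order of J.\,W.~Klop, V.~van~Oostrom and R.~de~Vrijer~\cite{ilpo}. We abbreviate $\ell=f^+(\vec x,n)$.
\begin{enumerate}[label=(D\arabic*)]
\item $\infty\rhd0\Leftarrow{}$ and $\infty\rhd Sn\Leftarrow\infty\rhd n$;
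\item $f^+(\dots,x,\dots)\rhd f^+(\dots,x',\dots)\Leftarrow x\rhd x'$, for each argument place;
\item $f^+(\vec x,n)\rhd x_i\Leftarrow{}$;
\item $f^+(\vec x,Sn)\rhd g^+(\ell,\dots,\ell,\infty)\Leftarrow{}$, for $f>g$;
\item $f^+(\vec x,Sn)\rhd f^+(x_1,\dots,x_{i-1},x',\ell,\dots,\ell,\infty)\Leftarrow x_i\rhd x'$.
\end{enumerate}

\begin{lemma}[$\PRA$]\label{lem:complete}
For ground terms $s>t$ over $\Sigma$, there is a non-empty chain of derivable $\rhd$-steps from $s^\infty$ to $t^\infty$.
\end{lemma}
\begin{proof}
Write $s=f(\vec s\,)$. By (D1) and (D2) it suffices to find a chain from $f^+(\vec s^{\,\infty},\overline n)$ to $t^\infty$, whenever $n$ is at least the number of symbols in $t$. We argue by induction on the total size of $s$ and $t$. In case (L1) we use (D3) and, for $s_i\neq t$, the induction hypothesis. In case (L2) we use (D4). The induction hypothesis and (D2) then turn the copies of $f^+(\vec s^{\,\infty},\overline{n-1})$ into the terms $t_j^\infty$. In case (L3), let $i$ be the first place with $s_i>t_i$. The induction hypothesis yields a chain $s_i^\infty\rhd x'\rhd\dots\rhd t_i^\infty$. We apply (D5) to its first step and (D2) to the others. The later arguments are treated as in case (L2).
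\end{proof}

\begin{lemma}[$\PRA$]\label{lem:arrangement}
The following holds for any arrangement, provided that the terms in question lie in its domain.
\begin{enumerate}[label=(\alph*)]
\item From $s>t$ we get $s\succ t$.
\item For a context $U$ with one hole, $s\succ t$ is equivalent to $U[s]\succ U[t]$.
\item Each instance of \textup{(D1)--(D5)} is true when $\rhd$ is read as $\succ$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is an induction over the definition of $>$. Contexts preserve $\approx$ by definition and $\succ$ by (L1) and (L3). Since the preorder is total, this yields (b). In~(c), the clauses without premise are covered by (a), and (D2) is covered by (b). The second clause of (D1) is an instance of (L2). Clause (D5) is an instance of (L3): its left term exceeds the $x_j$ and $x'$ by (L1), and it exceeds $\ell$ and $\infty$ by (a).
\end{proof}

Assume that the clauses for $\rhd$ in $\Lambda$ are (D1)--(D5). Let $\mathbf C^+(\Lambda)$ be defined like $\mathbf C(\Lambda)$, but with the following additional rule for coherent $\varphi$ and $\psi$:
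\begin{equation}\tag{Desc}
\frac{\varphi(x,\vec z)\Rightarrow\psi(\vec z)\lor\exists_{x'}(x\rhd x'\land\varphi(x',\vec z))}{\varphi(x,\vec z)\Rightarrow\psi(\vec z)}.
\end{equation}

\begin{proposition}[$\PRA$]\label{prop:interpret-lpo}
For any finite part of $\LPO$, the interpretation from Proposition~\ref{prop:interpret} is valid in $\mathbf C^+(\Lambda)$, with suitable $\Sigma$ and $\Lambda$.
\end{proposition}
\begin{proof}
By passing to a disjoint union we may assume that only one signature $\Sigma$ is involved. We need to connect terms with their numerical codes. For each symbol $F$ among $0,S,\infty$ and the $f^+$, let $\dot F$ be the corresponding primitive recursive function on codes. Apply Lemma~\ref{lem:horn} with the additional clauses
\begin{equation*}
V(F(x_1,\dots,x_r),n)\Leftarrow N(n),\Gr_{\dot F}(n_1,\dots,n_r,n),V(x_1,n_1),\dots,V(x_r,n_r).
\end{equation*}
For each code $n$ of a ground term there is an $x$ with $V(x,n)$, by (Ind) on a bound for the height. This $x$ is unique, by (Ind) on $x$ and unique readability. If we call it~$|n|$, then we have $|\dot F(n_1,\dots,n_r)|=F(|n_1|,\dots,|n_r|)$. By (Ind) on the length of a coded derivation of $n\rhd n'$, we obtain $|n|\rhd|n'|$. All three claims are sequents, as required.

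Now consider an instance $\forall_zQ(z)$ of $\WO(<)$ with function symbol $g$. Let $\varphi(x,z)$ say that we have $x=|n|$ for some $n$ that is linked to some $g(z,i)^\infty$ by a coded, possibly empty chain of derivable $\rhd$-steps. This is a coherent formula. If $Q(z)$ fails, then Lemma~\ref{lem:complete} allows us to prolong the chain to $g(z,i+1)^\infty$. The first step $n\rhd n'$ of the new chain gives $x\rhd|n'|$ and $\varphi(|n'|,z)$. So (Desc) yields $\varphi(x,z)\Rightarrow Q(z)$. If $g(z,0)$ codes a ground term, we conclude with $x=|g(z,0)^\infty|$. Otherwise $Q(z)$ is trivial.
\end{proof}

Next, we realize an application of (Desc). Write $\varphi\equiv\bigvee_l\exists_{\vec y_l}\Delta_l(x)$, and let $\chi$ be the right side of the premise. Its disjuncts are those of $\psi$ and the formulas $\exists_{x',\vec y_l}(x\rhd x',\Delta_l(x'))$. Assume that the word $w$ realizes the premise. With new data symbols $D$ and $T$ we abbreviate
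\begin{equation*}
\Phi_x=R_\varphi(x,\vec z,k),\quad\Psi=R_\psi(\vec z,k),\quad D_x=D(x,\vec z,k),\quad p=\langle x',\vec z,k\rangle.
\end{equation*}
Let $c$ range over the clauses $s\rhd t\Leftarrow s'\rhd t'$, with variables $\vec y_c$, and let $e$ range over the clauses $s\rhd t\Leftarrow{}$. All clause variables are renamed apart. We add the constructors
\begin{alignat*}{2}
d_*&:\Psi\to D_x,& d_0&:T(x',x,0,p)\to D_x,\\
d_e&:\Phi_{x'}\to T(t,s,\eta,p),\qquad& d_c&:T(t',s',\langle\ulcorner c\urcorner,\vec y_c,\eta\rangle,p)\to T(t,s,\eta,p).
\end{alignat*}
The letters $d_0$ and $d_c$ are called \emph{reversible}. The third argument of $T$ ensures that the source of a reversible constructor determines the letter and contains all its parameters. We also add the following operations, in whose types $s,t,\eta$ are variables:
\begin{alignat*}{3}
\tok&:T(t,s,\eta,p)\to\Phi_{x'},& \tok\,d_c&\rw\wait\,\tok,\quad& \tok\,d_e&\rw\epsilon,\\
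\wait&:\Phi_{x'}\to\Phi_{x'},& \wait\,\iota_l&\rw\iota_l,\\
q_l&:[s\rhd t,\Delta_l(x')\,|\,k]\to T(t,s,\eta,p),\quad& q_l\,c&\rw d_c\,q_l,& q_l\,e&\rw d_e\,\iota_l,\\
r&:R_\chi(x,\vec z,k)\to D_x,& r\,\iota^\chi_l&\rw d_0\,q_l,& r\,\iota^\chi_j&\rw d_*\,\iota^\psi_j,\\
H&:D_x\to\Psi,& H\,d_0&\rw G\,\tok,& H\,d_*&\rw\epsilon,\\
G&:\Phi_x\to\Psi,& G\,\iota_l&\rw H\,r\,w\,\hat\iota_l.
\end{alignat*}
Here $\iota_l$ belongs to $\varphi$, the index $j$ ranges over the disjuncts of $\psi$, and superscripts indicate the formula to which a constructor belongs. The operation $G$ realizes the conclusion of (Desc).

We give new levels to the $q_l$, then to $r$, and then a common one to $G$ and $H$. The ranks of $G$ and $H$ are $(x,\overline1)$ and $(x,0)$. The operations $\tok$ and $\wait$ receive no level. They and the reversible constructors $d$ are represented by the terms
\begin{equation*}
\tok(y)=L(y,\sigma,\mathsf t),\qquad\wait(y)=L(y,\sigma,\mathsf t),\qquad d(y)=L(y,\sigma^\circ,\mathsf d).
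\end{equation*}
In each case $\sigma$ is the source of the letter, and we put $T(t,s,\eta,p)^\circ=T(s,t,\eta,p)$. If two applications of (Desc) have the same $\varphi$, they share the letter $\wait$. Then the terms for distinct letters still do not unify.

An \emph{extended program} is one that is built by the constructions of Section~\ref{sect:realize} and this new one, in any order. It satisfies conditions (i) and (ii) of Definition~\ref{def:program}, by inspection of the table. The proof of Proposition~\ref{prop:realize} shows that each sequent provable in $\mathbf C^+(\Lambda)$ is realized in an extended program~$P$. We define $E(P)$ as before, so that \eqref{eq:colours} remains valid. The rules
\begin{equation}\label{eq:reversible}
\#\,d\rw d\,\#\quad(\text{$d$ reversible}),\qquad\tok\,d_c\rw\wait\,\tok,\qquad H\,d_0\rw G\,\tok
\end{equation}
will be called reversible. Given an arrangement, we say that a type $T(t,s,\dots)$ is \emph{good} if we have $s\succ t$, and \emph{bad} otherwise.

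\begin{lemma}[$\PRA$]\label{lem:orientation}
Each rule $(l,r)$ of $E(P)$ that is not reversible satisfies $l>r$. Now consider an instance $(l,r)$ of a reversible rule and an arrangement whose domain contains $l$ and $r$. Let $\sigma$ be the source of the reversible constructor in $l$. Then we have $l\succ r$ if $\sigma$ is good, and $r\succ l$ if it is bad.
\end{lemma}
\begin{proof}
The rules for $\tok\,d_e$ and $\wait\,\iota_l$ descend to a subterm. For $\tok$ and $\wait$, rule (M2) has the form
\begin{equation*}
L(L(y,\sigma,i),\sigma,\mathsf t)\rw L(L(y,\sigma,\mathsf t),\tau,i).
\end{equation*}
It descends by (L3), as we have $i>\mathsf t$ and all variables of $\tau$ occur in $\sigma$. The other rules that are not reversible are covered by the proof of Proposition~\ref{prop:passes}, since $L$ lies below all $K_n$.

For the reversible rules, write $\sigma=T(t,s,\dots)$. In the first two rules of~\eqref{eq:reversible} we have $l=L(\alpha,\dots)$ and $r=L(\beta,\dots)$ with
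\begin{equation*}
\alpha=L(y,\sigma^\circ,\mathsf d),\qquad\beta=L(y,\sigma,j),\qquad j>\mathsf d.
\end{equation*}
Before instantiation, both $\sigma$ and $\sigma^\circ$ contain all variables of the rule other than $y$. So each of $\alpha$ and $\beta$ exceeds $y$ and all data arguments in the rule, by Lemma~\ref{lem:arrangement}(a). If we have $s\succ t$, then three uses of (L3) give $\sigma^\circ\succ\sigma$ and $\alpha\succ\beta$ and $l\succ r$. Otherwise we have $\sigma\succeq\sigma^\circ$. In view of $j>\mathsf d$ we then get $\beta\succ\alpha$ and $r\succ l$.

In the last rule we have $l=K_n(s,0,\alpha,\dots)$ and $r=K_n(t,\overline1,\beta,\dots)$. Each side exceeds all arguments of the other, due to $K_n>L$. So (L3) yields $l\succ r$ for $s\succ t$, and $r\succ l$ for $t\succeq s$.
\end{proof}

\begin{proposition}[$\PRA$]\label{prop:passes-ordered}
For an extended program $P$, the symmetric closure of $E(P)$ passes the ordered test.
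\end{proposition}
\begin{proof}
Let $X$ consist of all subterms of the critical peaks and of the finitely many paths described below. Fix a peak and an arrangement in which both of its steps descend. By Lemmas~\ref{lem:arrangement} and~\ref{lem:orientation}, each step is one of the following: a forward use of a rule that is not reversible; a forward use of a reversible rule at a good type; or a backward use of a reversible rule at a bad type.

So apart from the left sides of $E(P)$, we only need to consider the \emph{backward sides} $d\,\#$ and $g\,\tok$, with $d$ reversible and $g\in\{\wait,G\}$. Distinct sides do not unify. In particular, the source of $\tok$ in $\wait\,\tok$ determines the clause~$c$. The overlap of a side with itself at the root is trivial, as both sides of a reversible rule have the same variables. Rule (M3) has no other overlaps. The last letter of a side is never $\wait$ or $G$, and the first letter is never a constructor that is not reversible. This leaves the following overlaps.

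\emph{(1) The sequence $f\,\#\,c$, with two forward steps,} for an operation $f$ and any constructor~$c$. We follow the paths in~\eqref{eq:join}. If $c$ is reversible, then its source is good, so that the rule $fc\rw w_1w_2$ descends. All uses of (M2) descend. The uses of (M1) descend unless $w_1$ contains a reversible constructor. This happens only in the rules for $q_l$ and $r$, and there $w_1$ is a single letter $d$. Then $\#\,d\,w_2$ and $d\,\#\,w_2$ are linked by one step, which descends in one of the two directions.

\emph{(2) The sequences $\#\,d\,\#'$ and $f\,d\,\#$, with a forward step on the left and a backward step on the right.} Here the source of $d$ would be both good and bad.

\emph{(3) The sequences $d\,\#\,d'$ and $g\,\tok\,d'$, with a backward step on the left and a forward step on the right.} Here the constructor $d'$ has a bad target $T(t,s,\dots)$. So it is an instance of some $d_e$ or $d_c$. In the second case its source is good. In both cases Lemma~\ref{lem:arrangement}(c) yields $s\succ t$, which is a contradiction.

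\emph{(4) The sequence $g\,\tok\,\#$, with a backward step on the left and \textup{(M2)} on the right.} The first step reverses a rule $f\,d\rw g\,\tok$, where the source of $d$ is bad. The two reducts are joined by
\begin{equation*}
f\,d\,\#\to f\,\#\,d\to\#\,f\,d\qquad\text{and}\qquad g\,\#\,\tok\to\#\,g\,\tok\to\#\,f\,d.
\end{equation*}
Each of these steps is a use of (M2) or a backward step at the same bad type. So all of them descend.
\end{proof}

\section{From unique normal forms to consistency}\label{sect:conclusion}

We use the ordinal analysis of $\IS$ in its standard finitist form (see~\cite{buss,friedman-sheard}): provably in $\PRA$, each $\Pi^0_1$-theorem of $\IS$ is a theorem of $\PRA+\{\WO(\omega^{\omega^m})\,|\,m\in\mathbb N\}$.

\begin{proposition}[$\PRA$]\label{prop:lower}
Let $h$ be a primitive recursive function symbol. From a proof of $\forall_x\,h(x)=0$ in $\IS$ (in $\LPO$) one can construct a system $E$ that passes the Knuth-Bendix test (the ordered test), such that $\ca$ and $\cb$ are irreducible and any computation of a value $h(n)\neq0$ yields $\ca\sim_E\cb$.
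\end{proposition}
\begin{proof}
By Proposition~\ref{prop:interpret} or~\ref{prop:interpret-lpo}, the theory $\mathbf C(\Lambda)$ or $\mathbf C^+(\Lambda)$ refutes the formula $N(x)\land\Gr_h(x,Sz)$, for suitable $\Lambda$. We realize this sequent. The type of the empty disjunction has no constructors, so that a definition by cases leads from it to $\bot$. Unfolding the definitions from Lemma~\ref{lem:horn}, we get a program or extended program $P$ with a word
\begin{equation*}
[\All(m,\langle N(x)\rangle),\All(m',\langle\Gr_h(x,Sz)\rangle)\,|\,\nil]\to\bot.
\end{equation*}
A computation of $h(n)=j+1$ yields derivations of ground instances of the two atoms from $\Lambda$. These derivations are words of constructors. Together with the letter $\mathrm{start}$ we obtain a word $w:\top\to\bot$, which we may take to be ground.

Now add $h$ and the symbols in its definition to the signature, above all previous symbols and in the order of their definition. Add symbols $M>M'$ on top. Let $E$ consist of $E(P)$, of the defining equations read from left to right, and of the rules
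\begin{equation*}
M(x,z,\#^{\ca}_\bot(y))\rw M'(z,h(x)),\qquad M'(z,z)\rw\ca,\qquad M(x,Sz,\#^{\cb}_\bot(y))\rw\cb.
\end{equation*}
In the ordered case we take the symmetric closure. All new rules descend in the path order. Their left sides have only trivial overlaps with each other, since the colours differ. They do not overlap with the left sides or backward sides of $E(P)$, as none of these begins with a marker of type $\bot$. So $E$ passes the test, by Proposition~\ref{prop:passes} or the proof of Proposition~\ref{prop:passes-ordered}. A step from $\ca$ or $\cb$ can only be the reverse of a descending rule. Hence both constants are irreducible. Finally, for $h(n)=j+1$ we can use~\eqref{eq:colours} to get
\begin{equation*}
\ca\sim_EM'(S\overline j,h(\overline n))\sim_EM(\overline n,S\overline j,\#^{\ca}_\bot w(0))\sim_EM(\overline n,S\overline j,\#^{\cb}_\bot w(0))\sim_E\cb.\qedhere
\end{equation*}
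\end{proof}

We can now derive the results from Section~\ref{sect:summary}.

\begin{theorem}\label{thm:main}
The theory $\PRA$ proves
\begin{equation*}
\KB\leftrightarrow\Con(\IS)\qquad\text{and}\qquad\OKB\leftrightarrow\Con(\LPO).
\end{equation*}
\end{theorem}
\begin{proof}
We argue in $\PRA$ and treat both cases at once. Assume that some system passes the test but does not have unique normal forms. This failure is a $\Sigma^0_1$-fact, so that the theory in question proves it. By Proposition~\ref{prop:upper} the theory is inconsistent. Conversely, an inconsistent theory proves $\forall_x\,h(x)=0$ for the constant function $h$ with value~$1$. Proposition~\ref{prop:lower} then yields a system that passes the test and has two distinct irreducible terms that are equivalent.
\end{proof}

\begin{theorem}\label{thm:normal-form}
A $\Pi^0_1$-sentence $\pi$ is provable in $\IS$ (in $\LPO$) if, and only if, there is a system $E$ that passes the Knuth-Bendix test (the ordered test) and has distinct irreducible constants $\ca,\cb$ with
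\begin{equation*}
\PRA\vdash\pi\leftrightarrow\ca\not\sim_E\cb.
\end{equation*}
\end{theorem}
\begin{proof}
The condition is sufficient by Proposition~\ref{prop:upper}. For the converse, write $\pi$ as $\forall_x\,h(x)=0$ and take the system $E$ from the proof of Proposition~\ref{prop:lower}. Then $\PRA$ proves that $\ca\not\sim_E\cb$ implies $\pi$. For the other implication we interpret the signature in~$\mathbb N$. The symbols $0$ and $S$ and the primitive recursive symbols receive their usual meaning. The symbols $C$, $L$ and $K_n$ denote the projection to the argument that we have called $y$. Put $\ca=0$ and $\cb=1$. Let $M'(z,z')$ be $0$ for $z=z'$ and $1$ otherwise, and put $M(x,z,y)=M'(z,0)$. All remaining symbols are constantly~$0$. For this fixed interpretation, the value of a ground term is primitive recursive. Both sides of a rule of $E(P)$ have the value of $y$. If $\pi$ holds, then the other rules preserve values as well. So $\PRA$ proves that $\pi$ implies $\ca\not\sim_E\cb$.
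\end{proof}

\begin{corollary}\label{cor:independent}
The true $\Pi^0_1$-sentence $\KB$ is independent of $\PRA$ and $\IS$. The true $\Pi^0_1$-sentence $\OKB$ is independent of $\PA$, $\ATR$ and $\LPO$.
\end{corollary}
\begin{proof}
The theories are sound, so that they refute neither sentence. By Theorem~\ref{thm:main} and G\"odel's second theorem, it remains to show that $\LPO$ proves $\Con(\ATR)$. Indeed, $\Con(\LPO)$ implies each $\Pi^0_1$-theorem of $\LPO$, and $\ATR$ contains $\PA$.

It is known that $\PRA+\WO(\Gamma_0)$ proves $\Con(\ATR)$, for the usual notations based on the Veblen function $\varphi$ (see~\cite{fms,simpson}). We embed these notations into the path order for a signature $0<p<f$ with binary $p$ and~$f$. Put $0^*=0$. Put $(\delta+\gamma)^*=p(\delta^*,\gamma^*)$ if $\delta$ is the leading additively indecomposable summand and $\gamma>0$. Put $(\varphi\alpha\beta)^*=f(\alpha^*,\beta^*)$ if $\alpha,\beta<\varphi\alpha\beta$. Each clause in the recursive comparison of normal forms becomes an instance of (L1), (L2) or (L3). So $\PRA$ proves that the map is strictly increasing, by induction on the total length of two notations. Hence $\LPO$ contains $\WO(\Gamma_0)$.
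\end{proof}

A system that passes the ordered test does so over every extension of its signature. It is therefore confluent over every extension, and any decision procedure for confluence must accept it. So the following applies in particular to the procedure from~\cite{cnnr}.

\begin{corollary}\label{cor:any-test}
There is a single system that passes the ordered test but for which $\ATR$ does not prove the uniqueness of normal forms. Hence, if an algorithm accepts every system that passes the ordered test, then $\ATR$ does not prove that all accepted systems have unique normal forms.
\end{corollary}
\begin{proof}
We have seen that $\LPO$ proves $\pi\equiv\Con(\ATR)$. Take the system $E$ from Theorem~\ref{thm:normal-form}. Uniqueness of normal forms for $E$ implies $\ca\not\sim_E\cb$ and hence $\pi$, so that it is unprovable in $\ATR$. On the other hand, the fact that the given algorithm accepts $E$ is a true $\Sigma^0_1$-sentence, which $\ATR$ does prove.
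\end{proof}

\end{document}
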